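\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\tS}{\tilde S}
\newcommand{\tX}{\tilde X}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\dd}{\,\mathrm d}
\title{Random walks with echoed steps:\\ exact growth rates and freezing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random walk with echoed steps repeats, with probability $p$, a uniformly chosen past step multiplied by an independent factor $\xi\ge0$, and otherwise takes a fresh step. Portillo del Valle proved that if $p\E\xi>1$, the position after $n$ steps divided by $n^{p\E\xi}$ converges, and that the limit vanishes when $\E[\xi\log\xi]\ge\E\xi$. We determine the true order of growth and the limit throughout this range, with no additional hypothesis. At equality the normalization loses a factor $\sqrt{\log n}$. Beyond it the exponent drops, and three phases appear, with stable or mixed stable limits and different logarithmic corrections. Lattice echo laws are included; for them the limits are semistable and may oscillate. We also complete the law of large numbers at $p\E\xi=1$, where the constant can differ from the one predicted by the mean.
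\end{abstract}

\section{Introduction}

The elephant random walk of Sch\"utz and Trimper \cite{ST} is a basic example of how memory changes the growth of a random walk. K\"ursten \cite{Ku} related it to percolation on random recursive trees, and the same relation underlies Bertoin's step-reinforced and counterbalanced walks \cite{B1,B2}. In these models a remembered step keeps its size. Portillo del Valle \cite{PdV} allowed the size to change, and defined the \emph{random walk with echoed steps} (RWES) $\tS_n=\tX_1+\dots+\tX_n$ by
\[
\tX_1=X_1,\qquad \tX_n=(1-\varepsilon_n)X_n+\varepsilon_n\xi_n\tX_{\mathcal U[n]}\quad(n\ge2).
\]
The \emph{spins} $X_n$ are copies of a real variable $X$, the \emph{echoes} $\xi_n$ are copies of $\xi$, the $\varepsilon_n$ are Bernoulli$(p)$, and $\mathcal U[n]$ is uniform on $\{1,\dots,n-1\}$. All of them are independent. We write $m_s=\E\xi^s$ and assume throughout that
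\begin{equation}\label{H}\tag{H}
p\in(0,1],\qquad \xi\ge0,\qquad \p(\xi>0)>0,\qquad\p(X\ne0)>0,\qquad X,\xi\in L^1(\p).
\end{equation}

The main theorem of \cite{PdV} assumes moreover that $X,\xi\in L^\alpha(\p)$ for some $\alpha>1$. It states that $n^{-pm_1}\tS_n$ converges almost surely when $pm_1>1$. The limit is non-degenerate if $\E[\xi\log\xi]<m_1$, and is zero otherwise. In the second case the size of $\tS_n$ is left undetermined. Our purpose is to find it.

Join each $n\ge2$ to $\mathcal U[n]$, and delete this edge if $\varepsilon_n=0$. The resulting components are called \emph{clusters}. Their roots are $1$ and the indices $r$ with $\varepsilon_r=0$, and $\sum_r$ will denote a sum over roots. Let $T_r(n)$ be the set of $k\le n$ in the cluster of $r$. For such $k$ we have $\tX_k=\omega(k)X_r$, where $\omega(k)$ is the product of the echoes on the path from $r$ to $k$. Given $\theta\in(0,1]$, put
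\[
\LL_r=\lim_{n\to\infty}\frac1{n^{pm_1}}\sum_{k\in T_r(n)}\omega(k),\qquad
\DD_r=\lim_{n\to\infty}\frac1{n^{pm_\theta}}\sum_{k\in T_r(n)}\omega(k)^\theta\log\frac{n^{pm_\theta}}{\omega(k)^\theta}.
\]
Terms with $\omega(k)=0$ are omitted. Wherever these limits appear below, they exist almost surely and lie in $(0,\infty)$. Let $\Omega_0$ be the sure event if $p<1$, and $\{X_1\ne0\}$ if $p=1$. Outside $\Omega_0$ the walk is identically zero.

\begin{theorem}\label{T1}
Suppose that $pm_1>1$ or $p=1$.
\begin{enumerate}
\item[i)] If $\E[\xi\log\xi]<m_1$, then $n^{-pm_1}\tS_n\to\sum_rX_r\LL_r$ almost surely.
\item[ii)] If $\E[\xi\log\xi]=m_1$ and $\sigma^2=p\E[\xi\log^2\xi]<\infty$, then, with $\theta=1$,
\[
\frac{\sqrt{\log n}}{n^{pm_1}}\,\tS_n\longrightarrow\sqrt{\frac2{\pi\sigma^2}}\sum_rX_r\DD_r\quad\text{in probability}.
\]
\end{enumerate}
Both series converge absolutely, and their sums are almost surely non-zero on $\Omega_0$.
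\end{theorem}

Part i) is the almost sure convergence of \cite{PdV}, here under first moments only. The condition $\sigma<\infty$ in ii) follows from the hypotheses of \cite{PdV}.

We turn to our main result, which concerns $\E[\xi\log\xi]>m_1$, the value $+\infty$ being allowed. There is then a unique $\theta_*\in(0,1)$ with $\theta_*\E[\xi^{\theta_*}\log\xi]=m_{\theta_*}$. Assuming that $pm_1>1$ or $p=1$, we define an index $\theta$, a normalization $a_n$ and a measure $\Xi$ on $\R$ according to three cases:
\[
\begin{array}{ll|l|l|l}
&&\theta&a_n&\Xi\\\hline
\text{a)}&p=1\text{ or }pm_{\theta_*}>1&\theta_*&n^{pm_\theta/\theta}(\log n)^{-3/(2\theta)}&\sum_r\DD_r\delta_{X_r}\\[2pt]
\text{b)}&p<1,\ pm_{\theta_*}=1&\theta_*&n^{1/\theta}(\log n)^{-1/(2\theta)}&\text{law of }X\\[2pt]
\text{c)}&p<1,\ pm_{\theta_*}<1&\text{root of }pm_\theta=1\text{ in }(\theta_*,1)&n^{1/\theta}&\text{law of }X
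\end{array}
\]
Let $\Gamma$ be the closed subgroup of $(0,\infty)$ generated by the positive points of the support of $\xi$. Either $\Gamma=(0,\infty)$, or $\Gamma=b^{\mathbb Z}$ for some $b>1$.

\begin{theorem}\label{T2}
Suppose that $\E[\xi\log\xi]>m_1$, and that $pm_1>1$ or $p=1$. Then $\Delta_\pm=\int(y^\pm)^\theta\,\Xi(\mathrm dy)$ are almost surely finite. There is a Laplace exponent $\Psi\not\equiv0$ of a subordinator, depending only on $p$ and the law of $\xi$, such that $\Psi(y\lambda)=y^\theta\Psi(\lambda)$ for $y\in\Gamma$ and the following holds. Put $\Psi_n(\lambda)=a_n^\theta\Psi(\lambda/a_n)$. For every event $F$ and every $f(y)=\lambda_+y^++\lambda_-y^-$ with $\lambda_\pm\ge0$,
\begin{equation}\label{main}
\E\Big[\1_F\exp\Big(-\frac1{a_n}\sum_{k\le n}f(\tX_k)\Big)\Big]-\E\Big[\1_F\exp\Big(-\int\Psi_n(f(y))\,\Xi(\mathrm dy)\Big)\Big]\longrightarrow0 .
\end{equation}
In particular:
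\begin{enumerate}
\item[i)] If $\Gamma=(0,\infty)$, there is a constant $K\in(0,\infty)$ such that
\[
\frac{\tS_n}{a_n}\longrightarrow K\big(\Delta_+^{1/\theta}\mathsf S_+-\Delta_-^{1/\theta}\mathsf S_-\big)\quad\text{in distribution},
\]
where $\mathsf S_+,\mathsf S_-,\Xi$ are independent and $\E e^{-\lambda\mathsf S_\pm}=e^{-\lambda^\theta}$.
\item[ii)] If $\Gamma=b^{\mathbb Z}$, then $\tS_n/a_n$ converges in distribution along every subsequence on which the fractional part of $\log_ba_n$ converges.
\end{enumerate}
\end{theorem}

The passage to subsequences in ii) cannot be avoided in general, as Proposition \ref{osc} shows. The next statement says that $a_n$ is the exact order in all cases, and that no strong limit theorem is available.

\begin{corollary}\label{C}
In the setting of Theorem \ref{T2}, the sequence $\log(|\tS_n|/a_n)$ is asymptotically tight on $\Omega_0$. If $\tS_n/a_n'$ converges in probability for some deterministic $a_n'>0$, then the limit is zero.
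\end{corollary}

For $p<1$ and $pm_1>1$, the growth exponent in both theorems is thus
\[
\min_{0<s\le1}\frac{\max(1,pm_s)}{s}.
\]
In case a) the oldest clusters carry the walk. In b) and c) each fixed cluster is negligible. For example, take $\xi\equiv b>e$. Then $\theta_*=1/\log b$ and $m_{\theta_*}=e$. The exponent equals $pe\log b$ for $p\ge1/e$ and $\log b/\log(1/p)$ for $1/b<p<1/e$, whereas the mean of $\tS_n$ has exponent $pb$ if $\E X\neq0$.

The same method settles the critical regime. In \cite[Theorem 1.2]{PdV} it is shown that $\tS_n/(n\log n)\to(1-p)\E X$ almost surely if $pm_1=1$ and $\E[\xi\log\xi]<m_1$. In general the constant is different.

\begin{theorem}\label{T3}
If $p<1$ and $pm_1=1$, then, with the convention $1/\infty=0$,
\[
\frac{\tS_n}{n\log n}\longrightarrow\frac{(1-p)\E X}{\max(1,p\E[\xi\log\xi])}\quad\text{in probability}.
\]
\end{theorem}

Together with the subcritical law of large numbers of \cite{PdV}, these results give the first-order behavior of the RWES for all parameters considered there. We do not treat signed echoes, or fluctuations around the laws of large numbers. Under \eqref{H} alone, the one supercritical case left out is $\E[\xi\log\xi]=m_1$ with $\sigma=\infty$. There the normalization should depend on the tail of $\xi$; compare \cite{BoM}.

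Let us describe the closest earlier work. A single cluster is a branching random walk, as observed in \cite{PdV}.
\begin{itemize}
\item For one branching random walk, the factor in Theorem \ref{T1}ii) is due to A\"{\i}d\'ekon and Shi \cite{AS}, whose theorem we use. The freezing transition goes back to Derrida and Spohn \cite{DS}. The correction $3/(2\theta)$ and the mixed stable limit were established in \cite{Ma,BRV}, building on \cite{Ai}. Continuous-time versions for kinetic equations are in \cite{BBM,BKM}. Thus for $p=1$ and non-lattice $\xi$, our statements essentially transfer known results to the discrete clock of the RWES. The freezing theorems of \cite{Ma,BRV,BKM} assume a non-lattice law, and we do not use them. For the tail of the maximum, lattice laws are covered in \cite{CL}.
\item A similar competition between old and young families governs the maximum of two-type reducible branching Brownian motion, studied by Belloum and Mallein \cite{BM} and by Ma and Ren \cite{MR}. Their phases are the counterparts of a), b) and c).
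\item We study the Laplace transform of a cluster through a nonlocal Fisher--KPP equation. Comparison with a Dirichlet heat problem is the approach of \cite{NRR}, adapted to nonlocal and lattice equations in \cite{Gr,BFRZ}. Our use of an exact moment identity is in the spirit of \cite{BBD}. Case c) follows the idea of Goldie's implicit renewal theory \cite{Go}.
\end{itemize}

Section 2 introduces a compound Poisson process. Section 3, the core of the paper, analyses one cluster. Section 4 assembles the clusters, and Section 5 proves the limit theorems. Section 6 describes the limit laws and proves Corollary \ref{C}.

\section{Preliminaries}

From now on $\theta$ is given by the table in the setting of Theorem \ref{T2}, and $\theta=1$ otherwise. The letter $C$ denotes finite constants that may change from line to line. Let $Z$ be the compound Poisson process whose L\'evy measure $\Pi$ is given by
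\[
\int\phi\dd\Pi=p\,\E[\xi^\theta\phi(\theta\log\xi);\,\xi>0].
\]
Its rate, mean and variance are
\[
\mu=pm_\theta,\qquad d=p\theta\,\E[\xi^\theta\log\xi],\qquad\sigma^2=p\theta^2\,\E[\xi^\theta\log^2\xi].
\]
Set $B_t=Z_t-\mu t$. If $\theta<1$, then $\int e^{\delta|y|}\Pi(\mathrm dy)<\infty$ for some $\delta>0$. The process $Z$ takes its values in the group $G=\theta\log\Gamma$.

We check that the table makes sense. Suppose $\E[\xi\log\xi]>m_1$. The function $sm_s'-m_s$ has derivative $sm_s''>0$ on $(0,1)$. It tends to $-\p(\xi>0)$ at $0$, and has a positive limit at $1$. So it has a unique zero $\theta_*$, beyond which $m_s'>m_s/s>0$. Hence $d=\mu$ in cases a) and b). In case c) the root $\theta$ exists and is unique, and $d>\mu=1$.

We call \emph{centered} the situation where $d=\mu$ and $\sigma<\infty$. It covers Theorem \ref{T1}ii) and cases a) and b). The following standard estimates are proved in the appendix.

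\begin{lemma}\label{RW}
In the centered case, let $H_a=\inf\{s\ge0:B_s>a\}$. For $a,y,t\ge0$, $z\in\R$ and $\delta>0$,
\begin{gather}
\p(B_t\in[z,z+1])\le C(1+t)^{-1/2},\qquad\p(H_a>t)\le C(1+a)(1+t)^{-1/2},\label{R1}\\
\p(H_a>t,\ a-B_t\in[y,y+1])\le C(1+a)(1+y)(1+t)^{-3/2},\label{R2}\\
\E\int_0^{H_a}e^{-\delta(a-B_s)}\dd s\le C_\delta,\qquad\text{and, if }\theta<1,\quad\E[B_{H_a}-a]\le C.\label{R3}
\end{gather}
The same bounds hold for $-B$.
\end{lemma}

Let $\varphi_t$ be the centered Gaussian density of variance $\sigma^2t$. Since $Z_1$ has an atom at $0$ and its support generates $G$, the local limit theorem of Gnedenko and Stone \cite{St} applies in the centered case. It gives, uniformly in $y\in G$ as $t\to\infty$,
\begin{equation}\label{LLT}
\p(Z_t\in[y,y+h))=h\,\varphi_t(y-\mu t)+o(t^{-1/2}).
\end{equation}
Here $h$ is the span if $G=h\mathbb Z$, and any fixed positive number if $G=\R$. Non-integer times are handled by conditioning on $Z_t-Z_{\lfloor t\rfloor}$.

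\section{The case of pure echoing}

Consider a population that starts from one individual of weight $1$. Individuals never die. Each gives birth at rate $p$, and the weight of a child is that of its parent times an independent copy of $\xi$. With sums over the individuals of positive weight $\omega_i$ present at time $t$, put $V_i(t)=\mu t-\theta\log\omega_i$ and
\[
A(t)=\sum_i\omega_i,\qquad W(t)=\sum_ie^{-V_i(t)},\qquad D(t)=\sum_iV_i(t)e^{-V_i(t)}.
\]
Let $(\mathcal F_t)$ be the natural filtration. The many-to-one formula reads $\E\sum_ie^{-V_i(t)}\phi(V_i(t))=\E\phi(-B_t)$, and $W$ is a non-negative martingale of mean one. Define
\[
u(t,x)=1-\E\exp\big(-e^{-x/\theta}A(t)\big),\qquad I(t,x)=\int_0^te^{x-r}u(r,x)\dd r.
\]
The section is devoted to three propositions.

\begin{proposition}\label{P1}
i) If $\theta=1$ and $d<\mu$, then $W(\infty)>0$ almost surely.

ii) In the centered case, almost surely $W(t)\to0$, $\min_iV_i(t)\to\infty$ and $D(t)\to D\in(0,\infty)$. Moreover $\sqrt t\,W(t)\to\sqrt{2/(\pi\sigma^2)}\,D$ in probability. For every $\gamma\in(0,1)$ we have $\E D^\gamma<\infty$ and
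\begin{equation}\label{tail}
u(t,x)\le C_\gamma\big(e^{\mu t-x}(2+t)^{-\eta}\big)^\gamma,
\end{equation}
where $\eta=1/2$ if $\theta=1$, and $\eta=3/2$ if $\theta<1$.
\end{proposition}

\begin{proposition}\label{P2}
Let $\theta<1$, and let either $d=\mu$ or $d>\mu=1$. There is a positive, continuous, $G$-periodic function $c$ such that $\Psi_0(\lambda)=\lambda^\theta c(-\theta\log\lambda)$ is the Laplace exponent of a subordinator, and the following hold.
\begin{enumerate}
\item[i)] Let $d=\mu$ and $\kappa=\sqrt{2/\pi}\,\sigma^{-3}$. Almost surely, for every $K$,
\[
\lim_{s\to\infty}\limsup_{t\to\infty}\sup_\lambda\Big|\E[e^{-\lambda A(t)}\mid\mathcal F_s]-\exp\big(-\kappa e^{\mu t}t^{-3/2}\Psi_0(\lambda)D\big)\Big|=0,
\]
where the supremum is over the $\lambda>0$ with $|\log(\lambda^\theta e^{\mu t}t^{-3/2})|\le K$.
\item[ii)] If $d=\mu=1$, then $\sqrt t\,I(t,x)-\sqrt{2/(\pi\sigma^2)}\,c(x)\to0$ as $t\to\infty$ with $x=t+O(\log t)$.
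\item[iii)] If $d>\mu=1$, then $I(t,x)-c(x)/d\to0$ as $t\to\infty$ with $x=t+O(\log t)$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{P3}
If $\theta=\mu=1$, then $I(t,x)/t\to1/\max(1,d)$ as $t\to\infty$ with $x=t+O(\log t)$.
\end{proposition}

\subsection{An evolution equation}

Put $k(t,x)=p\E[u(t,x-\theta\log\xi);\xi>0]$. The children of the ancestor arrive as a Poisson process, so
\[
1-u(t,x)=\exp\Big(-e^{-x/\theta}-\int_0^tk(s,x)\dd s\Big).
\]
Thus $\partial_tu=(1-u)k$, and $\bar v(t,x)=e^{x-\mu t}u(t,x)$ solves
\begin{equation}\label{eq}
\partial_t\bar v(t,x)=\int\big(\bar v(t,x-y)-\bar v(t,x)\big)\Pi(\mathrm dy)-k(t,x)\bar v(t,x).
\end{equation}
We work in a moving frame, and write
\[
v_t(z)=\bar v(t,z+\mu t),\quad k_t(z)=k(t,z+\mu t),\quad q_t=k_tv_t,\quad g(z)=v_0(z)=e^z\big(1-e^{-e^{-z/\theta}}\big).
\]
Since $1-e^{-y}\le1\wedge y^\theta$ and $\E A(t)^\theta\le e^{\mu t}$,
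\begin{equation}\label{triv}
v_t(z)\le1\wedge e^z,\qquad k_t(z)\le1\wedge\mu e^{-z}.
\end{equation}
By concavity, $1\le u(t,x-y)/u(t,x)\le e^{y/\theta}$ for $y\ge0$, and likewise for $k$. Hence $\log v_t$ and $\log q_t$ are $(2/\theta)$-Lipschitz. On intervals of a fixed length, their suprema and averages are therefore comparable, uniformly in $t$. We use this without comment to apply Lemma \ref{RW} and to compare lattice sums with integrals.

Dynkin's formula and the Feynman--Kac formula for \eqref{eq} give, for stopping times $H\le t$,
\begin{align}
v_t(z)&=\E\Big[v_{t-H}(z-B_H)-\int_0^Hq_{t-s}(z-B_s)\dd s\Big],\label{Dy}\\
v_t(z)&=\E\Big[g(z-B_t)\exp\Big(-\int_0^tk_{t-s}(z-B_s)\dd s\Big)\Big].\label{FK}
\end{align}

When $\theta<1$ we also need the dual formulas. In this case $g$ decays exponentially on both sides. By \eqref{FK} so does $v_t$, locally uniformly in $t$. Let $\int_G\mathrm dy$ denote Lebesgue measure if $G=\R$, and $h$ times counting measure if $G=h\mathbb Z$. Define
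\[
\langle v_t,f\rangle_x=\int_G(v_tf)(x-\mu t+y)\dd y,
\]
and $\langle q_t,f\rangle_x$ in the same way. These are $G$-periodic in $x$. Let $\mathcal G$ be the generator of $B$. Integrating \eqref{eq} and using translation invariance, we get, for smooth $f_t$ of polynomial growth,
\begin{equation}\label{F1}
\frac{\mathrm d}{\mathrm dt}\langle v_t,f_t\rangle_x=\langle v_t,(\partial_t+\mathcal G)f_t\rangle_x-\langle q_t,f_t\rangle_x .
\end{equation}
Integrating \eqref{FK} and reversing time, we get, for $f\ge0$,
\begin{equation}\label{F2}
\langle v_t,f\rangle_x=\int_Gg(x+y)\,\E\Big[f(x+y+B_t)\exp\Big(-\int_0^tk_s(x+y+B_s)\dd s\Big)\Big]\dd y .
\end{equation}

\subsection{Proof of Propositions \ref{P1} and \ref{P3}}

\begin{proof}[Proof of Proposition \ref{P1}]
i) This is a form of Biggins' theorem \cite{Bi}; here is a short argument. The process $B$ drifts linearly to $-\infty$, and $g(+\infty)=1$. By \eqref{FK} and \eqref{triv},
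\[
e^z\,\E\big[1-\exp(-e^{-z}W(\infty))\big]=\lim_{t\to\infty}v_t(z)\ge\E\exp\Big(-\mu e^{-z}\int_0^\infty e^{B_s}\dd s\Big)>0 .
\]
So $\p(W(\infty)=0)<1$. The ancestor has infinitely many children of positive weight. If $W(\infty)=0$, the independent martingale limits of all their families vanish, and this has probability zero.

ii) We use \cite[Theorems B and 1.1]{AS}; the first of these is due to \cite{BK,Ai}. Consider a supercritical branching random walk whose first generation satisfies
\[
\E\sum e^{-V}=1,\quad\E\sum Ve^{-V}=0,\quad s^2=\E\sum V^2e^{-V}<\infty,\quad\E[W_1\log_+^2W_1]+\E[\tilde W\log_+\tilde W]<\infty,
\]
where $W_1=\sum e^{-V}$ and $\tilde W=\sum V^+e^{-V}$. Then, on survival, the derivative martingale has a positive almost sure limit $D$, and $\sqrt n\,W_n\to\sqrt{2/(\pi s^2)}\,D$ in probability.

Apply this to $(V_i(n\delta))_{n\ge0}$, which always survives. The first three conditions hold by the many-to-one formula, with $s^2=\sigma^2\delta$. The population size $Y$ at time $\delta$ is geometric, and $\tilde W\le Y$. Also
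\[
W_1\log_+^2W_1\le Y\sum_i\omega_i^\theta(\log Y+\log_+\omega_i^\theta)^2 .
\]
Given the genealogy, the right side has mean at most $CY^3\sum_im_\theta^{|i|}$, where $|i|\le Y$ is the generation of $i$. This is integrable by the Cauchy--Schwarz inequality, because $\E\sum_im_\theta^{2|i|}=\exp(pm_\theta^2\delta)$.

It follows that the martingale $W(t)$ tends to $0$, whence $\min_iV_i(t)\to\infty$. The process $e^{\mu t}W(t)$ is non-decreasing, and so is $e^{\mu t}D(t)$ once all $V_i(t)$ are positive. Taking $\delta=2^{-m}$ and letting $m\to\infty$ gives both convergences in continuous time.

Let $\theta=1$, $L=\frac12\log(2+t)$ and $\zeta=x-\mu t+L$. If $\zeta\ge0$, then \eqref{Dy} with $H=H_\zeta\wedge t$, together with \eqref{triv} and \eqref{R1}, gives
\[
v_t(\zeta-L)\le e^{-L}+\p(H_\zeta>t)\le C(1+\zeta)e^{-L}.
\]
Thus $u(t,x)\le C(1+\zeta)e^{-\zeta}$. As $u\le1$, this proves \eqref{tail} for $\theta=1$. For $\theta<1$, \eqref{tail} is proved in Lemma \ref{L1} below.

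Finally, apply the case $\theta=1$ of \eqref{tail} to the echo law $\xi^\theta$. It gives $\E[1-\exp(-y\sqrt t\,W(t))]\le C_\gamma y^\gamma$. Letting $t\to\infty$ yields $\p(D>1/y)\le C_\gamma y^\gamma$ for all $\gamma<1$, and hence the moment bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
We have $I(t,x)/t=\int_0^1v_{\alpha t}(x-\alpha t)\dd\alpha$, with an integrand bounded by $1$. Fix $\alpha\in(0,1)$ and recall that $Z_s/s\to d$ almost surely. If $\alpha d>1$, then $v_{\alpha t}(x-\alpha t)\le\E g(x-Z_{\alpha t})\to0$. If $\alpha d<1$, then almost surely
\[
\inf_{s\le\alpha t}(x-\alpha t-B_s)\ge\min(1-\alpha,1-\alpha d)\,t+o(t).
\]
In this case $v_{\alpha t}(x-\alpha t)\to1$ by \eqref{FK} and \eqref{triv}. Dominated convergence concludes.
\end{proof}

\subsection{The front in the centered case}

In this subsection $\theta<1$ and $d=\mu$. Put $L_t=\frac32\log(2+t)$. Let $\psi(\zeta)=1+\zeta$ for $\zeta\ge0$, and $\psi(\zeta)=e^\zeta$ for $\zeta<0$. The first lemma starts from a bound that is too large by a logarithm, and removes the logarithm by means of the first moment of $v_t$.

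\begin{lemma}\label{L1}
The bound \eqref{tail} holds. For $t\ge0$, $z\in\R$ and $\zeta=z+L_t$,
\begin{gather}
v_t(z)\le Ce^{-L_t}\psi(\zeta),\qquad q_t(z)\le Ce^{-L_t-|\zeta|/2},\label{b1}\\
\int v_t\le C(1+t)^{-1/2},\qquad v_t(z)\le\frac C{1+t+z^2}.\label{b2}
\end{gather}
Moreover, the following limit exists and is positive and bounded:
\begin{equation}\label{c}
c(x):=\lim_{t\to\infty}\langle v_t,z^+\rangle_x=\langle v_0,z\rangle_x-\int_0^\infty\langle q_t,z\rangle_x\dd t .
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta\ge0$ and $s\le t$, and use \eqref{Dy} with $H=H_\zeta\wedge s$. On $\{H_\zeta\le s\}$ we have $z-B_H\le-L_t$. Thus \eqref{triv} and \eqref{R2} give
\begin{equation}\label{boot}
v_t(z)\le e^{-L_t}+\frac{C(1+\zeta)}{(1+s)^{3/2}}\int v_{t-s}(y)(1+|y|+L_t)\dd y .
\end{equation}
Take $s=t$, and use $v_t(z)\le e^z$ when $\zeta<0$. We obtain $v_t(z)\le CL_te^{-L_t}\psi(\zeta)$. By \eqref{triv} it follows that
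\begin{equation}\label{qint}
\int(1+|z|)q_t(z)\dd z+\int_{-\infty}^0(1+|z|)v_t(z)\dd z\le CL_t^4e^{-L_t},
\end{equation}
and the right side is integrable in $t$. The function $f(z)=z$ satisfies $\mathcal Gf=0$. So \eqref{F1} proves \eqref{c}, the boundedness of $c$, and $\int|z|v_t(z)\dd z\le C$. Consequently
\begin{equation}\label{mass}
\int v_t\le\int_{-\infty}^{\sqrt{1+t}}v_t+\frac C{\sqrt{1+t}}\le\frac{CL_t}{\sqrt{1+t}}.
\end{equation}
Now take $s=t/2$ in \eqref{boot}. The integral there is bounded, which proves the first bound in \eqref{b1}. Inserting this bound in \eqref{mass} removes the factor $L_t$, and proves the first bound in \eqref{b2}.

Next, $u(t,z+\mu t)\le C\psi(\zeta)e^{-\zeta}\le C_\gamma e^{-\gamma\zeta}$, which is \eqref{tail}. With $\gamma=3/4$ it gives $k_t(z)\le C(1\wedge e^{-3\zeta/4})$, and the bound on $q_t$ follows.

By \eqref{Dy} and \eqref{R1},
\[
v_t(z)\le\E v_{t/2}(z-B_{t/2})\le C(1+t)^{-1/2}\int v_{t/2}\le\frac C{1+t}.
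\]
Formula \eqref{F1} with $f(z)=z^2$ gives $\int z^2v_t(z)\dd z\le C\sqrt{1+t}$. Hence, for $|z|\ge4$,
\[
v_t(z)\le\frac C{1+t}\,\p(|B_{t/2}|>|z|/2)+\frac C{\sqrt{1+t}}\int_{|y|\ge|z|/4}v_{t/2}(y)\dd y\le\frac C{z^2}.
\]
This completes \eqref{b2}.

It remains to prove that $c(x)>0$. For $a\ge1$, put
\[
H'=\inf\{s:a+B_s<0\},\qquad M_t=(a+B_t)\1_{\{H'>t\}},\qquad K_t=\int_0^tk_s(a+B_s)\dd s .
\]
Optional stopping and \eqref{R3} show that $\E M_t\ge a$, and that the conditional mean of $M_t$ given the path up to time $s\le t$ is at most $(a+B_s+C)\1_{\{H'>s\}}$. Therefore
\[
\E[M_tK_t]\le\mu\,\E\int_0^{H'}(a+B_s+C)e^{-(a+B_s)}\dd s\le C',
\]
again by \eqref{R3}. Jensen's inequality yields $\E[M_te^{-K_t}]\ge\E M_t\,\exp(-C'/\E M_t)\ge e^{-C'}$. By \eqref{F2},
\[
c(x)\ge e^{-C'}\int_Gg(x+y)\1_{\{x+y\ge1\}}\dd y>0.\qedhere
\]
\end{proof}

We next identify $v_t$ on the diffusive scale. Put
\[
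w_t(z)=-2\varphi_t'(z)=\frac{2z}{\sigma^2t}\varphi_t(z).
\]
We use repeatedly that $\|\varphi_t^{(j)}\|_\infty\le C_jt^{-(j+1)/2}$ and $|\mathcal Gf-\frac{\sigma^2}2f''|\le C\|f'''\|_\infty$. The second bound also holds for the generator of $-B$.

\begin{lemma}\label{L2}
Uniformly in $z\in\R$, we have $v_t(z)=c(z+\mu t)\,w_t(z^+)+o(1/t)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
For $z\le0$ this follows from \eqref{b1}. Let $z\ge0$ and $x=z+\mu t$. Fix $\delta\in(0,1/2)$, and put $s=\delta t$ and $t'=t-s$. Below, the constants in $O(\sqrt\delta/t)$ do not depend on $\delta$, and all errors are uniform in $z$.

Apply \eqref{Dy} with $H=s$. By \eqref{b1} and \eqref{R1}, the term involving $q$ is at most $Ct^{-3/2}\int_0^s(1+r)^{-1/2}\dd r=O(\sqrt\delta/t)$. By \eqref{LLT},
\[
\E v_{t'}(z-B_s)=\langle v_{t'},\varphi_s(z-\cdot)\rangle_x+o(s^{-1/2})\int v_{t'} .
\]
When $G=\R$, this is obtained by cutting the line into short intervals, on which $v_{t'}$ varies by a factor close to $1$. The error is $o(1/t)$ by \eqref{b2}. Also, by \eqref{b1},
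\[
\langle v_{t'},\varphi_s(z+\cdot)\rangle_x\le Cs^{-1/2}L_t^2e^{-L_t}+Ct^{-3/2}\int_0^\infty(y+L_t)\varphi_s(y)\dd y=o(1/t)+O(\sqrt\delta/t).
\]
Hence, with $f_r(y)=\varphi_{t-r}(z-y)-\varphi_{t-r}(z+y)$ for $0\le r\le t'$,
\begin{equation}\label{image}
v_t(z)=\langle v_{t'},f_{t'}\rangle_x+O(\sqrt\delta/t)+o(1/t).
\end{equation}

The function $f$ solves the backward heat equation, so $|(\partial_r+\mathcal G)f_r|\le Cs^{-2}$. By \eqref{F1} and \eqref{b2},
\[
\langle v_{t'},f_{t'}\rangle_x=\langle v_0,f_0\rangle_x-\int_0^{t'}\langle q_r,f_r\rangle_x\dd r+O(s^{-2}\sqrt t).
\]
Since $f_r(0)=0$ and $f_r'(0)=w_{t-r}(z)$, Taylor's formula gives
\[
t\,|f_r(y)-y\,w_t(z)|\le C_\delta|y|\min\{1,\ |y|t^{-1/2}+r/t\}.
\]
By \eqref{qint}, dominated convergence and \eqref{c}, it follows that $\langle v_{t'},f_{t'}\rangle_x=c(x)w_t(z)+o(1/t)$. Insert this in \eqref{image} and let $\delta\to0$.
\end{proof}

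The last lemma carries this estimate down to the front.

\begin{lemma}\label{L3}
There is a constant $C$ such that for every $K$, with $x=\mu t-L_t+\zeta$,
\[
\limsup_{t\to\infty}\sup_{0\le\zeta\le K}\big|e^\zeta u(t,x)-\kappa\,c(x)\zeta\big|\le C .
\]
\end{lemma}

\begin{proof}
Let $z=\zeta-L_t$ and $H=H_\zeta\wedge(t/2)$. Constants in $O(\cdot)$ do not depend on $K$. For $s<H$, \eqref{b1} gives $q_{t-s}(z-B_s)\le Ct^{-3/2}e^{-(\zeta-B_s)/2}$. So \eqref{Dy}, \eqref{triv} and \eqref{R3} yield
\[
v_t(z)=\E[v_{t/2}(z-B_{t/2});\,H_\zeta>t/2]+O(t^{-3/2}).
\]
The point $z-B_{t/2}+\mu t/2$ belongs to $x+G$, and $w_{t/2}$ is $Ct^{-3/2}$-Lipschitz. On $\{H_\zeta>t/2\}$, Lemma \ref{L2} therefore lets us replace $v_{t/2}(z-B_{t/2})$ by $c(x)w_{t/2}(\zeta-B_{t/2})$, with error $o(1/t)$. By \eqref{R1} the total error is $(1+K)\,o(t^{-3/2})$.

The function $w$ solves the heat equation, and $\|w_r'''\|_\infty\le Ct^{-5/2}$ for $r\ge t/2$. Dynkin's formula gives
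\[
\E w_{t-H}(\zeta-B_H)=w_t(\zeta)+O(t^{-3/2}).
\]
On $\{H_\zeta\le t/2\}$ we have $|w_{t-H}(\zeta-B_H)|\le Ct^{-3/2}(B_H-\zeta)$, so this event contributes $O(t^{-3/2})$ by \eqref{R3}. Altogether,
\[
v_t(z)=c(x)w_t(\zeta)+O(t^{-3/2})+(1+K)\,o(t^{-3/2}).
\]
Multiply by $e^{L_t}$, and note that $e^{L_t}v_t(z)=e^\zeta u(t,x)$ and $e^{L_t}w_t(\zeta)\to\kappa\zeta$.
\end{proof}

\subsection{Proof of Proposition \ref{P2}}

\emph{The function $c$.} If $d=\mu$, it is given by \eqref{c}. If $d>\mu$, we use \eqref{F1} and \eqref{F2} with $f=1$ and set
\begin{equation}\label{c2}
\begin{split}
c(x):=\lim_{t\to\infty}\langle v_t,1\rangle_x&=\langle v_0,1\rangle_x-\int_0^\infty\langle q_t,1\rangle_x\dd t\\
&=\int_Gg(x+y)\,\E\exp\Big(-\int_0^\infty k_s(x+y+B_s)\dd s\Big)\dd y .
\end{split}
\end{equation}
This is positive by \eqref{triv}, because $B$ drifts linearly to $+\infty$. In both cases, with $x=-\theta\log\lambda$,
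\[
\Psi_0(\lambda)=e^{-x}c(x)=\lim_{t\to\infty}\int_G\E\big[1-\exp(-\lambda e^{-y/\theta}A(t))\big]e^{y-\mu t}\rho_t(y)\dd y .
\]
Here $\rho_t=1$ if $d>\mu$, and $\rho_t(y)=(y-\mu t)^+$ if $d=\mu$; in the latter case we used $\langle v_t,1\rangle_x\to0$. So $\Psi_0$ is a pointwise limit of Bernstein functions, hence a Bernstein function. In particular $c$ is continuous. Being positive and periodic, it is bounded above and below. Thus
\begin{equation}\label{asymp}
C^{-1}\lambda^\theta\le\Psi_0(\lambda)\le C\lambda^\theta ,
\end{equation}
and $\Psi_0(0+)=0$.

\emph{Proof of i).} Put $x=-\theta\log\lambda$ and $y=\mu t-\frac32\log t-x\in[-K,K]$. By the branching property,
\[
\E[e^{-\lambda A(t)}\mid\mathcal F_s]=\prod_i\big(1-u(t-s,x_i)\big),\qquad x_i=x-\theta\log\omega_i\in x+G,
\]
the product being over the individuals present at time $s$. As $t\to\infty$,
\[
x_i-\mu(t-s)+L_{t-s}=V_i(s)-y+o(1).
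\]
Take $s$ so large that $\min_iV_i(s)>K+1$. Then Lemma \ref{L3} gives
\[
\limsup_{t\to\infty}\sup_\lambda\Big|\sum_iu(t-s,x_i)-\kappa\,c(x)e^yD(s)\Big|\le C_KW(s).
\]
By \eqref{tail}, each $u(t-s,x_i)$ is at most $C_Ke^{-V_i(s)/2}$ for large $t$. Since $c(x)e^y=e^{\mu t}t^{-3/2}\Psi_0(\lambda)$, the claim follows from Proposition \ref{P1}ii) on letting $s\to\infty$.

\emph{Proof of ii).} We have $I(t,x)=\int_0^tv_{t-s}(s+x-t)\dd s$. For $s\le K\sqrt t$, the integrand is $c(x)w_t(s)+o(1/t)$ by Lemma \ref{L2}. This range contributes
\[
2c(x)\big(\varphi_t(0)-\varphi_t(K\sqrt t)\big)+o(t^{-1/2}).
\]
By \eqref{b2}, the rest contributes at most $C/(K\sqrt t)$ for large $t$. Multiply by $\sqrt t$ and let $t\to\infty$, then $K\to\infty$.

\emph{Proof of iii).} Put $Q(y)=\int_0^\infty q_s(y-s)\dd s$ and $Uf(x)=\int_0^\infty\E f(x-Z_r)\dd r$. By \eqref{c2} we have $\int_GQ(x+y)\dd y\le\langle v_0,1\rangle_x\le C$. Also $\log Q$ is Lipschitz. So $Q$, like $g$, is directly Riemann integrable.

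Since $Z$ has rate $1$, $U$ is the renewal operator of the random walk with step law $\Pi$, whose mean is $d$. We use the renewal theorem on the line \cite[XI.9]{Fe}. For directly Riemann integrable $f$, it says that $Uf$ is bounded, that $Uf(-\infty)=0$, and that $Uf(x)-d^{-1}\int_Gf(x+y)\dd y\to0$ as $x\to+\infty$.

Write \eqref{Dy} for $v_r(x-r)$ with $H=r$, and integrate over $r$. By \eqref{c2},
\[
I(\infty,x)=Ug(x)-UQ(x)=c(x)/d+o(1)\qquad(x\to\infty).
\]
Finally, $0\le I(\infty,x)-I(t,x)\le\E\,Ug(x-Z_t)\to0$, because $d>1$ implies $x-Z_t\to-\infty$. \qed

\section{The link with random recursive trees}

We realize the walk by a Yule process with mutations, a standard device for percolation on recursive trees (see \cite{BU}). Take independent copies $\mathcal C_1,\mathcal C_2,\dots$ of the population of Section 3. In each copy, give every individual, even of weight zero, an additional Poisson clock of rate $1-p$. Start $\mathcal C_1$ at time $\beta_1=0$. Whenever an additional clock of a living individual rings, start the next unused copy. Let $\beta_j$ be the starting time of $\mathcal C_j$, and attach to $\mathcal C_j$ an independent spin $X_{(j)}$. If $p=1$, only $\mathcal C_1$ is used.

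Every individual reproduces at total rate $1$. Numbering the individuals by their birth times $\tau_1<\tau_2<\cdots$, we recover the clusters and the steps of the RWES. Let $A_j,W_j,D_j$ denote the quantities of Section 3 for $\mathcal C_j$, with $A_j(t)=0$ for $t<0$. For $f$ as in Theorem \ref{T2}, and also for $f(y)=y$,
\begin{equation}\label{dec}
\sum_{k\le n}f(\tX_k)=\sum_j\chi_jA_j(\tau_n-\beta_j),\qquad\chi_j=f(X_{(j)}).
\end{equation}
The pairs $(X_{(j)},\mathcal C_j)$ are i.i.d., but the times $\tau_n-\beta_j$ depend on them. The monotonicity of the $A_j$ will remove this dependence.

The total population is a Yule process, so $\tau_n-\log n$ converges almost surely. If $p<1$, the index $r_j$ of the $j$-th root satisfies $r_j/j\to1/(1-p)$, and $\beta_j=\tau_{r_j}$. Hence, almost surely, $\ell_j=\lim_n(\tau_n-\beta_j-\log n)$ exists and, if $p<1$,
\begin{equation}\label{clock}
\tau_n-\beta_j-\log\frac{(1-p)n}j\ \text{ is bounded, and tends to }0\text{ as }\min(n,j)\to\infty .
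\end{equation}
By Proposition \ref{P1}, in the respective cases,
\begin{equation}\label{ident}
\LL_{r_j}=e^{\mu\ell_j}W_j(\infty),\qquad\DD_{r_j}=e^{\mu\ell_j}D_j ,
\end{equation}
and these variables are positive and finite.

\begin{lemma}\label{late}
Consider the centered case with $p<1$ and $\mu>1$. Let $a_n^\theta=n^\mu(\log n)^{-\eta}$, with $\eta$ as in \eqref{tail}. Then $\sum_r|X_r|^\theta\DD_r<\infty$ almost surely, and for every $\delta>0$,
\[
\lim_{J\to\infty}\limsup_{n\to\infty}\p\Big(\sum_{j>J}|X_{(j)}|A_j(\tau_n-\beta_j)>\delta a_n\Big)=0 .
\]
\end{lemma}

\begin{proof}
Choose $\gamma\in(1/\mu,1)$. Then $\sum_j\E(|X_{(j)}|^\theta D_jj^{-\mu})^\gamma<\infty$. The first claim follows from \eqref{clock} and \eqref{ident}.

By \eqref{clock}, outside an event whose probability vanishes as $J\to\infty$, we have $\tau_n-\beta_j\le\log(n/j)$ for all $n,j>J$. For $j\le n$ we have $\log n\le(1+\log j)(2+\log(n/j))$. So \eqref{tail} gives
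\[
\E\Big[1-\exp\Big(-\frac1{a_n}\sum_{j>J}|X_{(j)}|A_j\big(\log\tfrac nj\big)\Big)\Big]\le C\,\E|X|^{\theta\gamma}\sum_{j>J}\big(j^{-\mu}(1+\log j)^\eta\big)^\gamma .
\]
The right side is the tail of a convergent series.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{T1}}

i) By \eqref{ident}, each term of \eqref{dec} converges after division by $n^\mu$. This suffices if $p=1$. Let $p<1$ and $W_j^*=\sup_tW_j(t)$. By \eqref{clock}, $n^{-\mu}A_j(\tau_n-\beta_j)$ is at most $j^{-\mu}W_j^*$ times a finite random constant. Doob's inequality gives $\E(W_j^*)^\gamma<\infty$ for $\gamma<1$. Taking $\gamma>1/\mu$, we see that $\sum_j|X_{(j)}|j^{-\mu}W_j^*<\infty$ almost surely. Dominated convergence concludes.

ii) Let $a_n=n^\mu/\sqrt{\log n}$. By Proposition \ref{P1}ii), for each real $l$,
\[
A_j(\log n+l)/a_n\to\sqrt{2/(\pi\sigma^2)}\,e^{\mu l}D_j\quad\text{in probability}.
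\]
By monotonicity in $l$, the convergence is uniform on compact sets of $l$, in probability. Therefore $A_j(\tau_n-\beta_j)/a_n\to\sqrt{2/(\pi\sigma^2)}\,\DD_{r_j}$ in probability. Conclude with \eqref{dec} and Lemma \ref{late}.

The limits are clearly non-zero on $\Omega_0$ if $p=1$ or $X$ is constant. Otherwise, condition on the clusters and their weights. Each series then has infinitely many independent terms, whose largest atoms all have the same mass, less than $1$. By L\'evy's theorem \cite{Le}, a convergent series of independent variables has no atoms if the product of these masses is zero. \qed

\subsection{Proof of \eqref{main} in case a)}

Set $\Psi=\kappa\Psi_0$. By \eqref{asymp}, $\Psi_n(\lambda)\le C\lambda^\theta$ uniformly in $n$. Let $\mathcal H_s$ be generated by all the spins and by all the $\mathcal C_j$ up to age $s$, additional clocks included. The $\mathcal C_j$ are independent given $\mathcal H_s$. Fix $J$, with $J=1$ if $p=1$, and real numbers $l_1,\dots,l_J$.

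Apply Proposition \ref{P2}i) to $\mathcal C_j$, with $t=\log n+l_j$ and $\lambda=\chi_j/a_n$. Here $e^{\mu t}t^{-3/2}\sim e^{\mu l_j}a_n^\theta$. Conditioning on $\mathcal H_s$ and letting $n\to\infty$, then $s\to\infty$, we obtain
\begin{equation}\label{fin}
\E\Big[\1_F\exp\Big(-\sum_{j\le J}\frac{\chi_jA_j(\log n+l_j)}{a_n}\Big)\Big]-\E\Big[\1_F\exp\Big(-\sum_{j\le J}e^{\mu l_j}D_j\Psi_n(\chi_j)\Big)\Big]\to0
\end{equation}
for $F\in\bigcup_s\mathcal H_s$. By approximation, \eqref{fin} holds for every $F$. Splitting $F$ into countably many pieces, we may also let the $l_j$ be random with countably many values.

Take $l_j^\pm=\delta\lfloor\ell_j/\delta\rfloor\pm2\delta$. With probability tending to one,
\[
\log n+l_j^-\le\tau_n-\beta_j\le\log n+l_j^+\qquad(j\le J).
\]
Use monotonicity and let $\delta\to0$. Then \eqref{fin} holds with $\tau_n-\beta_j$ in place of $\log n+l_j$, and with $\DD_{r_j}$ in place of $e^{\mu l_j}D_j$. If $p<1$, Lemma \ref{late} allows us to let $J\to\infty$, and shows that $\Delta_\pm<\infty$. By \eqref{dec}, this is \eqref{main}. \qed

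\subsection{Proof of \eqref{main} in cases b) and c), and of Theorem \ref{T3}}

In these three situations $p<1$ and $\mu=1$. Set
\[
\Psi=(1-p)\sqrt{\frac2{\pi\sigma^2}}\,\Psi_0\quad\text{in b)},\qquad\Psi=\frac{1-p}d\,\Psi_0\quad\text{in c)}.
\]
For Theorem \ref{T3}, set $a_n=n\log n$ and $\Psi(\lambda)=(1-p)\lambda/\max(1,d)$, and let $\Xi$ be the law of $X$. Then \eqref{main} says that $\sum_{k\le n}\tX_k^\pm/a_n\to\Psi(\E X^\pm)$ in probability, which implies the theorem. So it is enough to prove \eqref{main} in all three situations.

Fix $\delta\in\R$ and $\lambda>0$. Put $t=\log((1-p)n)+\delta$ and $x=\theta\log(a_n/\lambda)$, so that $x=t+O(\log t)$. We claim that
\begin{equation}\label{two}
u(t,x)\to0,\qquad\int_0^te^{t-r}u(r,x)\dd r=e^\delta\Psi_n(\lambda)+o(1).
\end{equation}
The first assertion follows from \eqref{tail} in b). In c) it follows from $u(t,x)\le e^{t-x}\E g(x-Z_t)$, where $t-x$ is constant. In the critical regime it follows from $u(t,x)\le e^{t-x}$. The integral in \eqref{two} equals
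\[
e^{t-x}I(t,x)=e^\delta(1-p)\lambda^\theta\,na_n^{-\theta}\,I(t,x),
\]
and $na_n^{-\theta}$ is respectively $\sqrt{\log n}$, $1$ and $1/\log n$. So the second assertion follows from Propositions \ref{P2} and \ref{P3}.

By concavity, both left sides in \eqref{two} are at most $1+\lambda$ times their values at $\lambda=1$. We may therefore average over $\lambda=f(X)$. The non-decreasing functions $\bar u_n(r)=1-\E\exp(-\chi_1A_1(r)/a_n)$ thus satisfy
\[
\bar u_n(t)\to0,\qquad\int_0^te^{t-r}\bar u_n(r)\dd r=e^\delta\,\E\Psi_n(f(X))+o(1).
\]
For fixed $J$, the sum $\Sigma_n(\delta)=a_n^{-1}\sum_{j>J}\chi_jA_j(t-\log j)$ has independent terms. Comparing the sum over $j$ with an integral gives
\[
-\log\E e^{-\Sigma_n(\delta)}=-\sum_{J<j\le e^t}\log\big(1-\bar u_n(t-\log j)\big)=e^\delta\,\E\Psi_n(f(X))+o(1).
\]

Let $F$ depend on finitely many pairs $(X_{(j)},\mathcal C_j)$. For large $J$ it is independent of $\Sigma_n(\pm\delta)$. Since $\bar u_n(t)\to0$ for every value of $\delta$, the first $J$ terms of \eqref{dec} are $o(a_n)$ in probability. Now fix $\delta>0$. By \eqref{clock}, outside an event whose probability vanishes as $J\to\infty$, the rest of \eqref{dec} lies between $a_n\Sigma_n(-\delta)$ and $a_n\Sigma_n(\delta)$ for all $n>J$. Letting $n\to\infty$, $J\to\infty$ and $\delta\to0$, in this order, proves \eqref{main} for such $F$. The general case follows by approximation. \qed

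\section{Distributional properties of the limits}

\begin{proof}[End of the proof of Theorem \ref{T2}, and proof of Corollary \ref{C}]
The scaling relation for $\Psi$ is the $G$-periodicity of $c$. If $\Gamma=(0,\infty)$, it gives $\Psi_n(\lambda)=\Psi(\lambda)=(K\lambda)^\theta$ for some $K>0$. If $\Gamma=b^{\mathbb Z}$ and the fractional part of $\log_ba_n$ tends to $\phi$ along a subsequence, then $\Psi_n(\lambda)\to b^{\theta\phi}\Psi(b^{-\phi}\lambda)$ along it. In either case denote the limit by $\Psi_\infty$.

By \eqref{main} and dominated convergence, $a_n^{-1}(\sum_{k\le n}\tX_k^+,\sum_{k\le n}\tX_k^-)$ converges stably. Given the whole walk and its clusters, the two components of the limit are independent, with Laplace exponents
\[
\lambda\longmapsto\int\Psi_\infty(\lambda y^\pm)\,\Xi(\mathrm dy).
\]
This proves i) and ii) of Theorem \ref{T2}.

These exponents are Bernstein functions comparable to $\Delta_\pm\lambda^\theta$, with $0<\theta<1$. When $\Delta_\pm>0$ the L\'evy measure is therefore infinite, and the law has no atoms \cite[Theorem 27.4]{Sa}. On $\Omega_0$ we have $\Delta_++\Delta_->0$ almost surely. So every subsequence of $\tS_n/a_n$ has a further subsequence converging stably to a limit whose conditional law has no atoms on $\Omega_0$. This gives the tightness statement.

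Suppose that $\tS_n/a_n'\to Y$ in probability. Pass to a subsequence as above on which also $a_n'/a_n\to\alpha\in[0,\infty]$. If $\alpha<\infty$, then $\tS_n/a_n\to\alpha Y$ in probability, and the conditional limit law would be a point mass. Hence $\alpha=\infty$, and $Y=0$ by tightness.
\end{proof}

We close by showing that lattice oscillations do occur.

\begin{proposition}\label{osc}
Let $X\equiv1$ and $\xi\equiv p^{-2}$. If $p$ is small enough, then $a_n=n^2$ and $\tS_n/n^2$ does not converge in distribution.
\end{proposition}

\begin{proof}
For $p<1/e$ we are in case c), with $\theta=1/2$ and $G=h\mathbb Z$, where $h=\log(1/p)$. Moreover $B_s=hN_s-s$ for a standard Poisson process $N$, and $g(z)\le e^{-|z|}$. For $h\ge2$, \eqref{c2} and \eqref{triv} give
\[
\frac{c(h/2)}h\le\frac{2e^{-h/2}}{1-e^{-h}},\qquad\frac{c(0)}h\ge g(0)\,\E\exp\Big(-\int_0^\infty e^{s-2N_s}\dd s\Big)>0 .
\]
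The last bound does not depend on $h$, so $c$ is not constant when $h$ is large. By \eqref{main},
\[
\E e^{-\tS_n/n^2}=\exp\big(-(1-p)\,c(\log n)/d\big)+o(1).
\]
This has no limit, since $c$ is continuous and every point of $\R/h\mathbb Z$ is a limit point of $\log n$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{RW}}

The first bound in \eqref{R1} follows from \eqref{LLT}. The second is Kozlov's estimate \cite{Ko} for centered random walks of finite variance, applied at integer times. Both hold for $-B$ as well.

For \eqref{R2}, cut $[0,t]$ into three equal parts. On the event considered, $B_s\le a$ for $s\le t/3$, and the reversed process satisfies $B_t-B_{t-s}\ge-(y+1)$ for $s\le t/3$. Given the two outer parts, the increment over the middle part must lie in a specified unit interval. The parts are independent, and the three bounds from \eqref{R1} multiply to \eqref{R2}.

Apply the strong Markov property when $a-B$ first enters $[y,y+1]$, and integrate \eqref{R2} over time. This gives, uniformly in $a$,
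\[
\E\int_0^{H_a}\1_{\{a-B_s\in[y,y+1]\}}\dd s\le C(1+y)^2 .
\]
Summing over integers $y\ge0$ proves the first bound in \eqref{R3}. If $\theta<1$, then $\Pi$ has an exponential moment, and the compensation formula gives, for some $\delta>0$,
\[
\E[B_{H_a}-a]\le\E\int_0^{H_a}\!\!\int\big(y-(a-B_s)\big)^+\Pi(\mathrm dy)\dd s\le C\,\E\int_0^{H_a}e^{-\delta(a-B_s)}\dd s\le C .
\]
The arguments for $-B$ are the same. \qed

\begin{thebibliography}{99}\small
\bibitem{Ai} E. A\"{\i}d\'ekon, Convergence in law of the minimum of a branching random walk, \emph{Ann. Probab.} 41 (2013), 1362--1426.
\bibitem{AS} E. A\"{\i}d\'ekon and Z. Shi, The Seneta--Heyde scaling for the branching random walk, \emph{Ann. Probab.} 42 (2014), 959--993.
\bibitem{BRV} J. Barral, R. Rhodes and V. Vargas, Limiting laws of supercritical branching random walks, \emph{C. R. Math.} 350 (2012).
\bibitem{BM} M. A. Belloum and B. Mallein, Anomalous spreading in reducible multitype branching Brownian motion, arXiv:2011.03223.
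\bibitem{BBD} J. Berestycki, \'E. Brunet and B. Derrida, A new approach to computing the asymptotics of the position of Fisher--KPP fronts, \emph{EPL} 122 (2018).
\bibitem{B1} J. Bertoin, Scaling exponents of step-reinforced random walks, \emph{Probab. Theory Related Fields} 179 (2021).
\bibitem{B2} J. Bertoin, Counterbalancing steps at random in a random walk, \emph{J. Eur. Math. Soc.} 26 (2024).
\bibitem{BU} J. Bertoin and G. Uribe Bravo, Supercritical percolation on large scale-free random trees, \emph{Ann. Appl. Probab.} 25 (2015).
\bibitem{BFRZ} C. Besse, G. Faye, J.-M. Roquejoffre and M. Zhang, The logarithmic Bramson correction for Fisher--KPP equations on the lattice $\mathbb Z$, arXiv:2206.04358.
\bibitem{Bi} J. D. Biggins, Martingale convergence in the branching random walk, \emph{J. Appl. Probab.} 14 (1977).
\bibitem{BK} J. D. Biggins and A. E. Kyprianou, Measure change in multitype branching, \emph{Adv. Appl. Probab.} 36 (2004), 544--581.
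\bibitem{BBM} K. Bogus, D. Buraczewski and A. Marynych, Self-similar solutions of kinetic-type equations: the boundary case, \emph{Stochastic Process. Appl.} 130 (2020), 677--693.
\bibitem{BoM} P. Boutaud and P. Maillard, Seneta--Heyde norming for branching random walks with $\alpha$-stable spine, arXiv:2004.03393.
\bibitem{BKM} D. Buraczewski, K. Kolesko and M. Meiners, Self-similar solutions to kinetic-type evolution equations: beyond the boundary case, arXiv:1909.00459.
\bibitem{CL} L. Chataignier and L. Luo, Upper moderate deviation probabilities for the maximum of a branching random walk, arXiv:2601.08766.
\bibitem{DS} B. Derrida and H. Spohn, Polymers on disordered trees, spin glasses, and traveling waves, \emph{J. Stat. Phys.} 51 (1988).
\bibitem{Fe} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, 1971.
\bibitem{Go} C. M. Goldie, Implicit renewal theory and tails of solutions of random equations, \emph{Ann. Appl. Probab.} 1 (1991).
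\bibitem{Gr} C. Graham, The Bramson correction for Fisher--KPP equations with nonlocal diffusion, arXiv:2005.04524.
\bibitem{Ko} M. V. Kozlov, On the asymptotic behavior of the probability of non-extinction for critical branching processes in a random environment, \emph{Theory Probab. Appl.} 21 (1976).
\bibitem{Ku} R. K\"ursten, Random recursive trees and the elephant random walk, \emph{Phys. Rev. E} 93 (2016).
\bibitem{Le} P. L\'evy, Sur les s\'eries dont les termes sont des variables \'eventuelles ind\'ependantes, \emph{Studia Math.} 3 (1931).
\bibitem{MR} H. Ma and Y.-X. Ren, Double jump in the maximum of two-type reducible branching Brownian motion, arXiv:2305.09988.
\bibitem{Ma} T. Madaule, Convergence in law for the branching random walk seen from its tip, \emph{J. Theoret. Probab.} 30 (2017), 27--63.
\bibitem{NRR} J. Nolen, J.-M. Roquejoffre and L. Ryzhik, Convergence to a single wave in the Fisher--KPP equation, \emph{Chin. Ann. Math. Ser. B} 38 (2017).
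\bibitem{PdV} D. Portillo del Valle, Random walks with echoed steps I, arXiv preprint, October 2025.
\bibitem{Sa} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.
\bibitem{ST} G. M. Sch\"utz and S. Trimper, Elephants can always remember: exact long-range memory effects in a non-Markovian random walk, \emph{Phys. Rev. E} 70 (2004), 045101.
\bibitem{St} C. Stone, On local and ratio limit theorems, \emph{Proc. Fifth Berkeley Symp. Math. Statist. Probab.}, Vol. II, Part 2, 1967.
\end{thebibliography}

\end{document}
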